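\documentclass[aps,pra,twocolumn]{revtex4}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Det}{\operatorname{Det}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{The permutation-invariant part of localized quadripartite entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we determine the invariant part of the localized entanglement
$\tau_4=\sqrt{\tau_a^2-\tau_3^2}$ of Wu and Yu, which is defined by two
optimizations and depends on the qubit that is measured. We prove that every
four-qubit pure state obeys $\tau_4^2\geq\Omega$, where $\Omega$ is eight times
the radius of the smallest disc containing the roots of an explicit cubic.
The function $\Omega$ is a permutation-invariant entanglement monotone. The bound
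is optimal on every SLOCC orbit and is an equality when the qubits are maximally
mixed. It follows from an inequality valid for all polynomial entanglement
measures, any number of parties and any dimensions. In addition, we determine
$\tau_4$ for every four-qubit pure state within a factor $\sqrt3$ by a closed
expression, evaluate it on the standard states of the nine families, and obtain
a monogamy relation with $\Omega$ as its quadripartite term.
\end{abstract}

\maketitle

\section{Introduction}

Multipartite entanglement comes in classes that are inequivalent under stochastic
local operations and classical communication (SLOCC) \cite{DVC,VDMV}, and measures
with both a formula and an operational meaning are rare. The three-tangle
\cite{CKW} is one of them. For a pure state of three qubits it equals $C_a^2-C^2$,
where $C$ is the concurrence of two qubits \cite{Wootters} and $C_a$ is the largest
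average concurrence that a measurement of the third can leave them with
\cite{EoA,LVE,YuSong}. This difference is a monotone, it has a closed form, and it
does not depend on which qubit is measured.

Wu and Yu \cite{WuYu} carried the construction to four parties. They replaced the
concurrence by the square root of the three-tangle and proved, following
Gour \cite{Gour}, that $\tau_4=\sqrt{\tau_a^2-\tau_3^2}$ is an entanglement monotone
for $2\otimes2\otimes2\otimes n$ pure states. However, the other two properties were
lost. They gave no formula for $\tau_4$, and they showed that it can be positive for
one choice of the measured qubit and zero for the others.

Later work has mainly treated the two terms separately. The convex roof $\tau_3$ has
been studied through the zero polytope \cite{LOSU,OSU}, and it has been evaluated for
states with one root \cite{RA}, for standard four-qubit states \cite{Ost,GO} and for
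GHZ--W mixtures \cite{Ost25}. The entanglement of assistance has an exact formula for
the even-qubit $n$-tangle, which comes from a quadratic form \cite{VHL}, but that
method does not apply to the quartic three-tangle. The zeros of the three-tangle
have also been used to classify four-qubit states \cite{BQA}. Is there a computable
amount of $\tau_4$ that every choice of the measured qubit must yield?

In this paper, we answer this question by finding the largest lower bound on
$\tau_4$ that is invariant under local determinant-one operations. It has all three
properties of the three-tangle. To our knowledge, neither this bound nor a
constant-factor estimate of $\tau_4$ was known. The paper is organized as follows.
Section II contains the definitions. In Sec.~III, we prove the general inequality
and its closed form for four qubits. In Sec.~IV, we bound the localized entanglement
from both sides. In Sec.~V, we analyze the nine families. Section VI gives the
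monogamy relation, and Sec.~VII concludes.

\section{Definitions}

For $|\phi\rangle=\sum a_{ijk}|ijk\rangle$, put $p_0=a_{000}a_{111}$,
$p_1=a_{011}a_{100}$, $p_2=a_{101}a_{010}$ and $p_3=a_{110}a_{001}$. Cayley's
hyperdeterminant is
\begin{align}
\Det\phi={}&\sum_ip_i^2-2\sum_{i<j}p_ip_j+4a_{000}a_{011}a_{101}a_{110}\notag\\
&+4a_{111}a_{100}a_{010}a_{001},\label{det}
\end{align}
and $\tau_3(\phi)=|4\Det\phi|^{1/2}$.

More generally, let $P$ be a homogeneous polynomial of degree $m\geq2$ on a
finite-dimensional multipartite Hilbert space, invariant under local determinant-one
operators. Let $E_+(\rho)$ and $E_-(\rho)$ be the maximum and the minimum of
$\sum_i|P(\phi_i)|^{2/m}$ over all decompositions
$\rho=\sum_i|\phi_i\rangle\langle\phi_i|$. Vectors need not be normalized, and
$E_\pm$ are homogeneous of degree one in $\rho$.

Let a further party $S$, the helper, hold a system of dimension $n\geq2$. For a pure
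state $|\Psi\rangle=\sum_s|\psi_s\rangle|s\rangle_S$ with reduced state
$\rho=\Tr_S|\Psi\rangle\langle\Psi|$, define
\begin{equation}
\Delta(\Psi)=\sqrt{E_+^2(\rho)-E_-^2(\rho)}.
\end{equation}
For $P=4\Det$, the quantities $E_+$, $E_-$ and $\Delta$ are the $\tau_a$, $\tau_3$
and $\tau_4$ of Ref.~\cite{WuYu}.

All of them are determined by the form
\begin{equation}
q(z)=P\Big(\sum_sz_s\psi_s\Big),\qquad f(z)=|q(z)|^{2/m},
\end{equation}
on $\mathbb C^n$. For $X\geq0$, let $f_+(X)$ and $f_-(X)$ be the maximum and the
minimum of $\sum_if(z_i)$ subject to $\sum_iz_iz_i^\dagger=X$. Every decomposition
of $\rho$ arises from a measurement of $S$ \cite{HJW}, so
$E_\pm(\rho)=f_\pm(\openone)$. An operator $M$ on $S$ replaces $q(z)$ by $q(M^Tz)$
and $f_\pm(\openone)$ by $f_\pm(M^T\bar M)$.

We call a Hermitian matrix $W$ an upper witness if $z^\dagger Wz\geq f(z)$ for all
$z$, and a lower witness if the opposite inequality holds. Then $f_+(X)\leq\Tr WX$
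or $f_-(X)\geq\Tr WX$, respectively. The function $f_+$ is concave, $f_-$ is convex,
and both are homogeneous. By the supporting hyperplane theorem, both bounds are
attained at any $X>0$. In particular, there are witnesses $W_\pm$ with
$\Tr W_\pm=E_\pm$.

\section{An invariant quadripartite entanglement monotone}

The function $\Delta$ has the following properties.

i) It does not increase on average under separable operations with product Kraus
operators that preserve the local dimensions.

ii) It vanishes if and only if $q$ is the $m$th power of a linear form (possibly zero).

Property i) extends the argument of Refs.~\cite{Gour,WuYu}. The function
$\sqrt{u^2-v^2}$ is concave on $u\geq v\geq0$, increasing in $u$ and decreasing in
$v$. Hence $g=\sqrt{f_+^2-f_-^2}$ is homogeneous, concave and therefore
superadditive. Let the Kraus operators be $L_k\otimes M_k$, where the product
operator $L_k$ acts on the parties other than $S$, of total dimension $K$. It
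multiplies $f$ by $D_k=|\det L_k|^{2/K}\leq\Tr L_k^\dagger L_k/K$. A partial trace
of the completeness relation gives $\sum_kD_kM_k^\dagger M_k\leq\openone$. The average
of $\Delta$ is thus $\sum_kg(D_kM_k^T\bar M_k)\leq g(\openone)$.

For property ii), if $q=\ell^m$, then $f=|\ell|^2$ is a Hermitian form and
$f_+=f_-$, as was found for rank two in Ref.~\cite{RA}. Conversely, if $\Delta=0$,
then $W_+-W_-$ is positive semidefinite and traceless, so $f(z)=z^\dagger W_+z$.
Since $q$ has a nontrivial zero in every two-dimensional subspace, $W_+$ has rank at
most one. Thus $|q|=|\ell|^m$ for a linear form $\ell$, and $q$ is a multiple of
$\ell^m$.

Now define
\begin{equation}
\Lambda(\Psi)=\inf_{X>0,\ \det X=1}f_+(X).
\end{equation}
This is the infimum of $E_+$ over determinant-one operators on $S$. It is invariant
under determinant-one operators on all parties. It vanishes if $n$ exceeds the rank
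of $\rho$, so one should restrict $S$ to its support whenever that rank is at least
two.

\begin{theorem}\label{t1}
For every $P$ and every pure state,
\begin{equation}
E_+^2\geq E_-^2+\Lambda^2.\label{main}
\end{equation}
Consequently, $\inf_{\det M=1}\Delta\big((\openone\otimes M)\Psi\big)=\Lambda(\Psi)$.
\end{theorem}

\begin{proof}
The second statement follows from the first and from $\Delta\leq E_+$. In
Eq.~(\ref{main}), we may assume that $\Lambda>0$ and $E_->0$. Every upper witness
satisfies
\begin{equation}
\Tr WX\geq\Lambda(\det X)^{1/n}\qquad(X>0).\label{test}
\end{equation}
In particular, $W_+$ is positive definite.

We first make the witnesses diagonal. Choose an invertible $V$ such that both
matrices $V^\dagger W_\pm V$ are diagonal, and rescale its columns so that
$Y=(V^\dagger V)^{-1}$ has unit diagonal. Then
\[
\Tr W_\pm=\Tr(V^\dagger W_\pm VY)=\Tr V^\dagger W_\pm V,
\]
and Hadamard's inequality gives $|\det V|\geq1$. The matrices $V^\dagger W_\pm V$
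are witnesses for $q(Vz)$, and the value of $\Lambda$ for this form is
$|\det V|^{2/n}\Lambda\geq\Lambda$. So it suffices to prove
$(\Tr W_+)^2-(\Tr W_-)^2\geq\Lambda^2$ for any diagonal witnesses with $\Tr W_->0$.

Since $q$ has a nontrivial zero in each coordinate plane, $W_-$ has exactly one
positive entry, say the first. Write $z=(x,y)$ with $y=(y_2,\ldots,y_n)$, and
rescale $q$ so that $q(1,0)=1$. Then $(W_+)_{11}\geq1$ and
\[
W_-=\alpha\diag(1,-b_2,\ldots,-b_n),
\]
where $0<\alpha\leq1$, $b_i\geq0$ and $b=\sum_ib_i<1$. Hence
\begin{equation}
0<\Tr W_-\leq1-b.\label{wm}
\end{equation}

Next, we turn this lower witness into a second upper witness. For fixed $y$, factor
$q(x,y)=\prod_{j=1}^m(x-u_j(y))$. Evaluating $W_-$ at a zero gives
\[
|u_j(y)|^2\leq\sum_ib_i|y_i|^2 .
\]
In particular $b>0$, since otherwise $q=x^m$ and $\Lambda=0$. The mean
$\mu(y)=\frac1m\sum_ju_j(y)$ is linear in $y$, because $-m\mu(y)$ is the coefficient
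of $x^{m-1}$. By the arithmetic-geometric mean inequality,
\begin{align}
f(x,y)&\leq\frac1m\sum_j|x-u_j(y)|^2\notag\\
&\leq|x|^2-2\re[\bar x\mu(y)]+\sum_ib_i|y_i|^2.
\end{align}
The last line is an upper witness with diagonal $(1,b_2,\ldots,b_n)$.

Apply Eq.~(\ref{test}) with $X=\diag(b,1,\ldots,1)$ to this witness and to $W_+$.
Since $b^{1/n}\geq\sqrt b$, we obtain
\[
2\sqrt b\geq\Lambda,\qquad \Tr W_+X\geq\Lambda\sqrt b .
\]
Therefore
\[
\Tr W_+=(1-b)(W_+)_{11}+\Tr W_+X\geq1-b+\Lambda\sqrt b .
\]
Together with Eq.~(\ref{wm}), this gives
\begin{align*}
(\Tr W_+)^2-(\Tr W_-)^2&\geq2(1-b)\Lambda\sqrt b+b\Lambda^2\\
&\geq(1-b)\Lambda^2+b\Lambda^2=\Lambda^2 .\qedhere
\end{align*}
\end{proof}

For three qubits and the concurrence, $q$ is a binary quadratic form, $\Lambda^2$ is
the three-tangle, and Eq.~(\ref{main}) is an equality. For four qubits, write
\begin{align}
q&=4\Det(x\psi_0+y\psi_1)\notag\\
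&=q_0x^4+4q_1x^3y+6q_2x^2y^2+4q_3xy^3+q_4y^4 .
\end{align}
The classical $SL_2$ invariants of this quartic \cite{Olver} are
\begin{align*}
I&=q_0q_4-4q_1q_3+3q_2^2,\\
J&=q_0q_2q_4+2q_1q_2q_3-q_2^3-q_0q_3^2-q_1^2q_4 .
\end{align*}
They also underlie Schl\"afli's construction of the four-qubit hyperdeterminant
\cite{LT}. Let $R$ be the radius of the smallest disc in $\mathbb C$ that contains
the roots of $4t^3-It+J$, and define
\begin{equation}
\Omega(\Psi)=8R .
\end{equation}
Thus $\Omega$ is four times the circumdiameter of the triangle of roots if the
triangle is acute, and four times its longest side otherwise.

We will use the states
\begin{align*}
G_{abcd}={}&\tfrac{a+d}2(|0000\rangle+|1111\rangle)+\tfrac{a-d}2(|0011\rangle+|1100\rangle)\\
&+\tfrac{b+c}2(|0101\rangle+|1010\rangle)+\tfrac{b-c}2(|0110\rangle+|1001\rangle).
\end{align*}
The union of their orbits under $SL_2^{\otimes4}$ is dense, and every state whose four
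one-qubit marginals are maximally mixed is locally unitarily equivalent to one of them
\cite{VDMV,VDD03,GW}.

\begin{theorem}\label{t2}
The function $\Omega$ is an entanglement monotone for four-qubit pure states and is
invariant under all permutations of the qubits. Whichever qubit is the helper,
$\Lambda^2=\Omega$, and hence
\begin{equation}
\tau_4^2\geq\Omega=\inf_{\det M=1}\tau_4^2\big((\openone\otimes M)\Psi\big).
\end{equation}
If all four one-qubit marginals are maximally mixed, then $\tau_4^2=\Omega$ for all
four helpers.
\end{theorem}

\begin{proof}
We first treat the quartics $q_e=\sum_{i=1}^3e_iw_i$, where $e_i\in\mathbb C$ and
\[
w_1=(x^2-y^2)^2,\quad w_2=-(x^2+y^2)^2,\quad w_3=4x^2y^2 .
\]
Since $\sum_iw_i=0$, a common shift of the $e_i$ does not change $q_e$. If
$\sum_ie_i=0$, then $q_0=q_4=e_1-e_2$, $q_2=e_3$ and $q_1=q_3=0$. This gives
$4t^3-It+J=4\prod_i(t-e_i)$. So $R$ is the radius of the smallest disc containing the
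$e_i$. Let $c_0$ be its center.

A unit vector with Bloch vector $\bm n$ has $|w_i|=1-n_i^2$. Hence
$\sum_i|w_i|=2$ and $|q_e|=|\sum_i(e_i-c_0)w_i|\leq2R$. To see that this is attained
when $R>0$, write $c_0=\sum_i\lambda_ie_i$ as a convex combination of those $e_i$ that
lie on the boundary of the disc. The numbers
\[
w_i^*=2\lambda_i\,\overline{(e_i-c_0)}/R
\]
satisfy $\sum w_i^*=0$, $\sum|w_i^*|=2$ and $\sum e_iw_i^*=2R$. They are the values
of the $w_i$ at a unit vector, because $(x^2-y^2,i(x^2+y^2),2xy)$ parametrizes the
whole cone $\zeta_1^2+\zeta_2^2+\zeta_3^2=0$. Thus the maximum of $f$ on unit vectors
is $\sqrt{2R}$.

The $w_i$ are invariant under the Pauli matrices, and the projectors on the four Pauli
images of a unit vector sum to $2\openone$. Applying this to a maximizer and to a zero
of $f$ gives
\begin{equation}
f_+(\openone)=\sqrt{8R},\qquad f_-(\openone)=0 .\label{center}
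\end{equation}

Next we show that $X=\openone$ minimizes $f_+$ on $\det X=1$. We use the matrix
geometric mean $W\#W'$, which is symmetric and covariant under congruence
\cite{Bhatia}. If $W$ and $W'$ are positive definite upper witnesses, so is $W\#W'$.
Indeed, take coordinates with $W=\openone$ and $W'=\diag(\nu_1,\nu_2)$. For a unit
vector $(x,y)$, the function $\zeta\mapsto q(\nu_1^{-\zeta/2}x,\nu_2^{-\zeta/2}y)$ is
bounded on the strip $0\leq\re\zeta\leq1$ and has modulus at most one on its edges.
The three-lines theorem at $\zeta=1/2$ proves the claim.

By Pauli invariance, $W_1=W\#(\sigma_3W\sigma_3)$ is an upper witness for $q_e$. It
commutes with $\sigma_3$ and has the same determinant as $W$. Hence
$W_1\#(\sigma_1W_1\sigma_1)=\sqrt{\det W}\,\openone$ is an upper witness too, and
$\det W\geq2R$. This extends to singular upper witnesses by adding
$\epsilon\openone$. For $\det X=1$ we get
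$\Tr WX\geq2\sqrt{\det W}\geq\sqrt{8R}$. So $\Lambda^2=8R$ for $q_e$.

Every quartic with distinct zeros is $SL_2$-equivalent to some $q_e$ \cite{Olver}, so
it also has $\Lambda^2=8R$. Both $f_+(\openone)$ and $R$ are continuous in $q$.
Therefore $f_+(\openone)^2\geq8R$ for all quartics, and the invariance of $R$ gives
$\Lambda^2\geq8R$. A quartic with a repeated zero is equivalent to
$x^2(Ax^2+Bxy+Cy^2)$. Under $\diag(\epsilon,1/\epsilon)$ with $\epsilon\to0$, it tends
to $Cx^2y^2$, which is of the form $q_e$ and has the same $R$. Equation
(\ref{center}) now gives $\Lambda^2\leq8R$. Thus $\Lambda^2=\Omega$ always.

For $G_{abcd}$ with the first qubit as helper, Eq.~(\ref{det}) gives
\[
q=(e_1-e_2)(x^4+y^4)+(4e_3-2e_1-2e_2)x^2y^2=q_e,
\]
where
\begin{equation}
\begin{gathered}
e_1=a^2b^2+c^2d^2,\qquad e_2=a^2c^2+b^2d^2,\\
e_3=a^2d^2+b^2c^2 .
\end{gathered}\label{ei}
\end{equation}
This state is fixed by the qubit permutations $(12)(34)$ and $(13)(24)$, and $\Det$ is
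symmetric in its three qubits. So the same quartic occurs for all helpers. The
polynomials $I$ and $J$ are invariant under $SL_2^{\otimes4}$, so by density they are
independent of the helper for every state. This proves permutation invariance.
Equation (\ref{center}) proves the statement on maximally mixed marginals.

Finally, monotonicity follows as for other invariants of degree four \cite{DVC,EBOS}.
Let one qubit, with normalized state $\varrho$, be measured with effects
$F_k=M_k^\dagger M_k$. The average of $\Omega$ is multiplied by
$\sum_k\det F_k/\Tr F_k\varrho$. With $\tilde F_k=(\Tr F_k)\openone-F_k$, the
Cauchy--Schwarz inequality gives
$\det F_k\leq\Tr(F_k\varrho)\Tr(\tilde F_k\varrho)$. Since
$\sum_k\tilde F_k=\openone$, the factor is at most one.
\end{proof}

In particular, $\Omega$ is the largest $SL_2^{\otimes4}$-invariant function below
$\tau_4^2$. It equals one for the GHZ state. By property ii) it vanishes on all
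biseparable states, including the product of two Bell pairs.

Unlike $\Omega$, the function $\tau_4^2$ is not a monotone, nor is $\tau_4^\eta$ for
any $\eta>1$. To see this, take
\[
q=x^4+\tfrac{3i}2x^2y^2+y^4=(x^2-\tfrac i2y^2)(x^2+2iy^2),
\]
which Eq.~(\ref{ei}) realizes with $d=0$, $e_1=2$, $e_2=1$ and
$e_3=\frac32+\frac{3i}8$. Here $f\leq|x|^2+|y|^2$, so $f_+(\diag(s,t))=s+t$. The two
pairs of zeros give $f_-(\diag(s,t))=0$ for $\frac12\leq s/t\leq2$. Determinant-one
operators on the other three qubits leave $q$ unchanged. They can make
$\|\psi_0\|\neq\|\psi_1\|$, since positive product operators span all Hermitian
operators. The measurement with effects $\diag(\frac23,\frac13)$ and
$\diag(\frac13,\frac23)$ then preserves the average of $\tau_4$, but its two
normalized outcomes have different values. Hence the average of $\tau_4^\eta$
increases.

\section{Two-sided bounds on the localized entanglement}

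The invariant $\Omega$ can vanish when $\tau_4$ does not. We now give an expression
that is comparable to $\Delta$ on every state with a qubit helper. Factor the nonzero
binary form $q=\ell_1\cdots\ell_m$ into linear forms, and put
\begin{equation}
\cM=\prod_j\|\ell_j\|^{2/m},
\end{equation}
where $\|\ell_j\|$ is the Euclidean norm of the coefficients. Let $\bm k_j$ be the
Bloch vector of the zero of $\ell_j$. The convex hull of the $\bm k_j$ is the zero
polytope \cite{LOSU,OSU}, drawn in the Bloch ball of the variable $z$. Let $\delta$ be
its distance from the center. For four qubits, $\cM$ and $\delta$ are elementary
functions of the roots of one quartic. We write $[t]_+=\max\{t,0\}$.

\begin{theorem}\label{t3}
For a qubit helper, $(2/e)\cM\leq E_+\leq\cM$, and $E_+=\cM$ if the $\bm k_j$ lie on a
circle. Moreover,
\begin{equation}
\tfrac12\cM^2(1-\delta^2)\leq\Delta^2\leq\big(2-\tfrac2m\big)\cM^2(1-\delta^2).
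\label{two}
\end{equation}
The upper constant is optimal for each $m$, and $\frac12$ is the best lower constant
independent of $m$. In particular, for four qubits,
\[
\sqrt{1/2}\;\cM\sqrt{1-\delta^2}\leq\tau_4\leq\sqrt{3/2}\;\cM\sqrt{1-\delta^2}.
\]
\end{theorem}

\begin{proof}
Let $\hat\ell_j=\ell_j/\|\ell_j\|$. The upper witness
$\frac{\cM}m\sum_j|\hat\ell_j|^2$ has trace $\cM$. For a uniformly random unit vector,
$|\hat\ell_j|^2$ is uniform on $[0,1]$. Hence
\[
E_+=\Tr W_+\geq2\langle f\rangle\geq2e^{\langle\ln f\rangle}=2\cM/e .
\]
The form $|\hat\ell_j|^2$ has matrix $(\openone-\bm k_j\cdot\bm\sigma)/2$. If the
$\bm k_j$ lie on a circle $\bm k\cdot\bm v=v_0$, with $|v_0|<|\bm v|$, these matrices
are all orthogonal to the indefinite matrix $Y=v_0\openone+\bm v\cdot\bm\sigma$. The
line $\openone+tY$ leaves the positive cone at two matrices $zz^\dagger$ with
$f(z)=\cM$. Since $\openone$ is a convex combination of them, $E_+=\cM$.

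If $\delta=0$, then $E_-=0$, and Eq.~(\ref{two}) follows from $4/e^2>1/2$. If
$\delta=1$, all its terms vanish. Suppose that $0<\delta<1$. By a unitary change of
$z$, let the nearest point of the polytope lie in the direction of the Bloch vector of
$z=(0,1)$. After rescaling,
\[
q=\prod_j(x-u_jy),\qquad|u_j|^2\leq r=\frac{1-\delta}{1+\delta}<1 .
\]
Then $\cM=\prod_j(1+|u_j|^2)^{1/m}\leq1+r$ and $1-\delta^2=4r/(1+r)^2$. The nearest
point supplies convex weights $\lambda_j$, supported on $|u_j|^2=r$, with
$\sum_j\lambda_ju_j=0$. The corresponding zeros $(u_j,1)$ decompose $\diag(r,1)$. Since
$\openone=\diag(r,1)+\diag(1-r,0)$, we get
\begin{equation}
E_-\leq1-r .\label{eminus}
\end{equation}

We first prove the upper bound. Let $\mu=\frac1m\sum_ju_j$. The triangle inequality
gives $\lambda_j\leq1/2$, so the identity $m\mu=\sum_j(1-2\lambda_j)u_j$ yields
\begin{equation}
|\mu|\leq(1-2/m)\sqrt r .\label{mu}
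\end{equation}
For $|\zeta|\leq t<1$ and $t>0$, we have
\begin{equation}
\ln|1-\zeta|^2\geq\ln(1-t^2)+\frac{\re\zeta}t\ln\frac{1-t}{1+t}.\label{harm}
\end{equation}
Indeed, on $|\zeta|=t$ the left side is concave in $\re\zeta$, with equality at
$\zeta=\pm t$. Both sides are harmonic, so the inequality extends to the disc.

Put $\xi=x-\mu y$ and $\kappa=\sqrt r+|\mu|$. When $0<\kappa|y|<|\xi|$, average
Eq.~(\ref{harm}) over the points $\zeta_j=(u_j-\mu)y/\xi$, whose sum is zero, with
$t=\kappa|y/\xi|$. This gives
\[
f(x,y)\geq|\xi|^2-\kappa^2|y|^2,
\]
which is trivial for the remaining $(x,y)$. The trace of this lower witness gives
\begin{equation}
E_-\geq1-r-2\sqrt r\,|\mu| .\label{elow}
\end{equation}
Let $k=2-2/m\geq1$. By Eq.~(\ref{mu}), the right side of Eq.~(\ref{elow}) is at least
$(1+r)[1-k(1-\delta)]$. Thus $E_-\geq\cM[1-k(1-\delta)]_+$. The function
$H(t)=1-[1-t]_+^2$ is concave and vanishes at zero, so
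\[
\Delta^2\leq\cM^2H\big(k(1-\delta)\big)\leq k\cM^2(1-\delta^2).
\]

For the lower bound, write $E_+=1+\beta$, where $\beta\geq0$ because $f(1,0)=1$. For
$0<s\leq1$, decompose $\openone$ into $\diag(1-s,0)$ and the vectors
$(\sqrt s\,e^{i\varphi},1)$ with uniform $\varphi$. Jensen's inequality and Jensen's
formula give
\[
\prod_j\max\{s,|u_j|^2\}^{1/m}\leq s+\beta .
\]
This also holds for $s>1$, and $r>0$ forces $\beta>0$. Take logarithms and integrate
against $ds/(1+s)^2$ on $(0,\infty)$. The result is
\begin{equation}
\ln\cM\leq\frac{\beta\ln(1/\beta)}{1-\beta}\leq\sqrt\beta,\label{mahler}
\end{equation}
where the last step compares the logarithmic and geometric means.

Put $\gamma^2=2\beta+\beta^2$, with $\gamma>0$. Equation (\ref{eminus}) gives
$\Delta^2\geq2r+\gamma^2-r^2$. So it remains to prove
\[
\cM^2\leq h(r):=\frac{(1+r)^2(2r+\gamma^2-r^2)}{2r}.
\]
If $\gamma\geq r$, this follows from $\cM\leq1+r$. If $\gamma<r$, then
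$\beta<\sqrt2-1<0.65^2$. We have $e^t\leq1+\sqrt2\,t$ on $[0,0.65]$, by convexity and
the values at the endpoints. Thus Eq.~(\ref{mahler}) gives
$\cM\leq1+\sqrt{2\beta}\leq1+\gamma$. Moreover,
$h'(t)=\frac12(1-t^2)(3-\gamma^2/t^2)\geq0$ on $[\gamma,1]$. Hence
$h(r)\geq h(\gamma)=(1+\gamma)^2\geq\cM^2$.

Optimality follows from two examples. Every binary form occurs as $q$, for instance
when $P$ is the $m\times m$ determinant and the $\psi_s$ are diagonal. Both examples
have at most three distinct zeros, so $E_+=\cM$.

First, let $q=x^{m-2}(Ax^2+By^2)$ with $m\geq3$. If $|B|<|A|$, then $r=|B/A|$ and
$\mu=0$, so Eqs.~(\ref{eminus}) and (\ref{elow}) agree. Otherwise $\delta=0$. Thus
\begin{equation}
E_+=(|A|+|B|)^{2/m},\quad E_-=|A|^{2/m}\big[1-|B/A|\big]_+,\label{exa}
\end{equation}
with $E_-=0$ for $A=0$. As $B\to0$, the ratio $\Delta^2/[\cM^2(1-\delta^2)]$ tends to
$\frac12+\frac1m$.

Second, let $q=\ell_1^{m-1}\ell_2$, so that
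$f=\cM|\hat\ell_1|^k|\hat\ell_2|^{2-k}$. Here $\delta$ is the modulus of the inner
product of $\hat\ell_1$ and $\hat\ell_2$. For any decomposition of $\openone$,
H\"older's inequality and $\sum_i|\hat\ell_2(z_i)|^2=1$ give
\[
\delta\leq\sum_i|\hat\ell_1(z_i)\hat\ell_2(z_i)|
\leq\Big(\sum_if(z_i)/\cM\Big)^{1/k}.
\]
Equality holds for an orthonormal basis containing the zero of $\ell_2$. Thus
\begin{equation}
E_+=\cM,\qquad E_-=\cM\delta^k,\label{exb}
\end{equation}
and the ratio tends to $k$ as $\delta\to1$.
\end{proof}

\section{Analysis of the nine families}

We now evaluate $\tau_4$ on the unnormalized standard states of Ref.~\cite{VDMV},
with the first qubit as helper. For a normalized state, the values of $\tau_4^2$ and
$\Omega$ below must be divided by $\|\Psi\|^4$.

For $G_{abcd}$, we have $\tau_4^2=\Omega=8R$, with the three points given by
Eq.~(\ref{ei}). Their differences are $(a^2-d^2)(b^2-c^2)$, $(a^2-c^2)(b^2-d^2)$ and
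$(a^2-b^2)(c^2-d^2)$. So $\tau_4=0$ exactly when three of $a^2,b^2,c^2,d^2$ coincide.

The same triangle decides which measurement the helper needs. For orthonormal
$z=(x,y)$ and $z^\perp=(-\bar y,\bar x)$, we have $w_i(z^\perp)=\overline{w_i(z)}$.
From $\sum_iw_i=0$ and $|w_i|=1-n_i^2$ we obtain
$-\re(w_i\bar w_j)=n_l^2-n_i^2n_j^2$ for $\{i,j,l\}=\{1,2,3\}$. Hence
\[
\frac{f(z)^4+f(z^\perp)^4}2=\sum_{i<j}|e_i-e_j|^2(n_l^2-n_i^2n_j^2)\leq L^2,
\]
where $L$ is the longest side. The best projective measurement therefore localizes
$2\sqrt L$, a value attained in a Pauli eigenbasis, whereas $\tau_a=2\sqrt{2R}$. A
general measurement does strictly better exactly when the triangle is acute. The
largest ratio is $(4/3)^{1/4}$, reached for an equilateral triangle, for example at
$(a,b,c,d)=(1,e^{2\pi i/3},e^{4\pi i/3},0)$.

For the other standard states, Eq.~(\ref{det}) gives the following quartics.
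\begin{center}
\begin{tabular}{ll}
\hline
State & $q/4$\\
\hline
$L_{abc_2}$ & $c(a^2-b^2)x^4+(a^2-c^2)(b^2-c^2)x^2y^2$\\
$L_{a_2b_2}$ & $4abx^4+(a^2-b^2)^2x^2y^2$\\
$L_{ab_3}$ & $\frac12(a^2-b^2)x^4$\\
$L_{a_4}$ & $-x^4-8ia^2x^3y$\\
$L_{a_20_{3\oplus1}}$ & $4ax^4+a^4x^2y^2$\\
$L_{0_{5\oplus\bar3}}$ & $0$\\
$L_{0_{7\oplus\bar1}}$ & $4xy^3$\\
$L_{0_{3\oplus\bar1}0_{3\oplus\bar1}}$ & $x^4$\\
\hline
\end{tabular}
\end{center}
Here the coefficient of $|1011\rangle$ in $L_{a_4}$ is $-i$, as in Ref.~\cite{VDMV}.
Up to exchanging $x$ and $y$, every nonzero entry is covered by Eq.~(\ref{exa}) or
Eq.~(\ref{exb}). For $q=Ax^4+Bx^2y^2$,
\begin{equation}
\tau_4^2=|A|+|B|-\frac{[\,|A|-|B|\,]_+^2}{|A|},\qquad\Omega=|B|,
\end{equation}
where the fraction is zero if $A=0$. For $q=Ax^4+Bx^3y$,
\begin{equation}
\tau_4^2=\sqrt{|A|^2+|B|^2}-\frac{|A|^3}{|A|^2+|B|^2},\qquad\Omega=0 .
\end{equation}
The subtracted terms are the values of $\tau_3^2$, which were studied earlier in
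Refs.~\cite{Ost,GO}. In both cases, $\tau_4=0$ if and only if $B=0$.

These results also correct the list of zeros in Ref.~\cite{WuYu}. The conditions
involve the squares of the parameters rather than their moduli. For example,
$(a,b,c,d)=(1,1,i,i)/2$ has $\tau_4=1$, although its four moduli are equal. Also, the
standard state $L_{ab_3}$ has $\tau_4=0$ for all $a$ and $b$.

\section{A monogamy relation with a quadripartite term}

Since $\Omega$ is independent of the helper, it can be added to the
Coffman--Kundu--Wootters inequality as a single four-party term.

\begin{theorem}\label{t4}
Every normalized four-qubit pure state satisfies
\begin{align}
4\det\rho_A\geq{}&C^2(\rho_{AB})+C^2(\rho_{AC})+C^2(\rho_{AD})\notag\\
&+\max_{T}\tau_3^2(\rho_T)+\Omega,\label{mono}
\end{align}
where $T$ runs over $ABC$, $ABD$ and $ACD$.
\end{theorem}

\begin{proof}
We first show that if a rank-one measurement of $D$ leaves $A$ in the unnormalized
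states $\varrho_i$, then
\begin{equation}
\Big(\sum_i2\sqrt{\det\varrho_i}\Big)^2\leq4\det\rho_A-C^2(\rho_{AD}).\label{steer}
\end{equation}
By continuity, assume that $\rho_{AD}$ has full rank. Then
$\rho_{AD}=(L\otimes K)\omega(L\otimes K)^\dagger$, where $\det L=1$ and
$\omega=\frac14(\openone+\sum_jt_j\sigma_j\otimes\sigma_j)$ is a Bell-diagonal state.
Moreover, $C(\rho_{AD})=|\det K|\,c$ with $c=C(\omega)$ \cite{VDD01}. If $p$ is the
largest eigenvalue of $\omega$, then $c=[2p-1]_+$. Each $|t_j|$ has the form
$|2(p+p')-1|$ for another eigenvalue $p'$, so $c\leq|t_j|\leq1$.

Following an idea used for concurrences in Ref.~\cite{Hildebrand}, we subtract a
multiple of the determinant. For $X=x_0\openone+\bm x\cdot\bm\sigma\geq0$, let
\begin{align*}
F(X)^2&=4\det\Tr_D[\omega(\openone\otimes X)]-c^2\det X\\
&=(1-c^2)x_0^2-\sum_j(t_j^2-c^2)x_j^2 .
\end{align*}
This is nonnegative, and $F\geq0$ is superadditive by the reverse Minkowski
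inequality. If $\Pi_i$ are the effects, then
$F(K^\dagger\Pi_iK)=2\sqrt{\det\varrho_i}$, while $F(K^\dagger K)^2$ is the right side
of Eq.~(\ref{steer}). This proves Eq.~(\ref{steer}).

Now let the measurement attain $\tau_a(\rho_{ABC})$, with unnormalized outcomes
$\phi_i$. The three-qubit identity of Ref.~\cite{CKW} reads
\[
4\det\varrho_i=C_{AB}^2(\phi_i)+C_{AC}^2(\phi_i)+\tau_3^2(\phi_i).
\]
Take square roots and sum. The Euclidean triangle inequality and the convexity of $C$
show that the left side of Eq.~(\ref{steer}) is at least
\[
C^2(\rho_{AB})+C^2(\rho_{AC})+\tau_a^2(\rho_{ABC}).
\]
By Theorem~\ref{t2}, $\tau_a^2(\rho_{ABC})\geq\tau_3^2(\rho_{ABC})+\Omega$. The helpers
$B$ and $C$ give the other two choices of $T$, with the same $\Omega$.
\end{proof}

Equation (\ref{mono}) is an equality for all states
$\sqrt p\,|0000\rangle+\sqrt{1-p}\,|1111\rangle$, where $\Omega=4p(1-p)$. The closest
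result is the maximum residual inequality of Dong \emph{et al.} \cite{Dong}, which for
four qubits has no four-party term. Their three-party term is the convex roof of
$4|\Det|$. Ours is the square of the convex roof of its square root, as in
Ref.~\cite{RDLA}, and can be smaller.

Theorem~\ref{t2} also makes the monogamy relation of Ref.~\cite{WuYu}, namely
$\tau_a^2(\rho_{BCD})\leq C_a^2(\rho_{CD})-C^2(\rho_{CD})$, explicit. It now implies
\[
C_a^2(\rho_{CD})\geq C^2(\rho_{CD})+\tau_3^2(\rho_{BCD})+\Omega,
\]
with the same $\Omega$ for every ordering of the four qubits.

\section{Conclusions and discussion}

In this paper, we have shown that the identity between the three-tangle and
$C_a^2-C^2$ extends, as an optimal inequality, to all polynomial entanglement
measures. For four qubits, it yields a permutation-invariant monotone $\Omega$ in
closed form, which is exactly the part of $\tau_4^2$ that no determinant-one filter
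can remove. The full quantity $\tau_4$ is determined within a factor $\sqrt3$ by the
zeros of one quartic, and exactly on the standard states. We have not obtained an
exact formula for $\tau_4$ on every state, and the best lower constant in
Eq.~(\ref{two}) for $m=4$ remains open. It would also be interesting to find a closed
form of $\Lambda$ when the helper is larger than a qubit.

\end{document}
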